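\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{{\bf Conjecture}}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fI}{\mathfrak I}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bI}{\mathbf I}
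\newcommand{\bJ}{\mathbf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Cherednik--Orr conjecture]
{The Cherednik--Orr conjecture holds in types $A$ and $C$ and fails in type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to a conjecture of Cherednik and Orr, the PBW twisted character of a local Weyl
module is a nonsymmetric Macdonald polynomial specialized at $t=\infty$. We construct PBW bases
of all local Weyl modules in types $A$ and $C$ and deduce the conjecture for all weights in
these types. We also show that the conjecture is false in types $E_6$, $E_7$ and $E_8$.
\end{abstract}

\maketitle

\section*{Introduction}
The nonsymmetric Macdonald polynomials $E_\mu(x,q,t)$ are labeled by the weights of a simple
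Lie algebra $\fg$. Two of their specializations are related to the current algebra $\fg[t]$.
Let $\la$ be a dominant weight and let $W(\la)$ be the local Weyl module. For simply-laced
$\fg$ this is a level one Demazure module, and its graded character is $E_{w_0\la}(x,q,0)$
(see \cite{S}, \cite{I}, \cite{FoL}). The opposite specialization
$E_{w_0\la}(x,q^{-1},\infty)$ also has nonnegative coefficients \cite{OS}, and at $q=1$ the two
polynomials agree.

The module $W(\la)$ is generated from its highest weight vector $v$ by $\fn_-[t]$. So it carries
the PBW filtration $F_s=\U(\fn_-[t])_{\le s}v$. Writing $(F_s/F_{s-1})_k$ for the component of
$t$-degree $k$, we put
\[
\ch_{PBW}W(\la)=\sum_{k,s\ge 0}q^kp^s\ch\,(F_s/F_{s-1})_k .
\]
The following is Conjecture 2.7 of Cherednik and Orr \cite{CO}, rewritten by means of $w_0$ in
terms of highest weight vectors.

\begin{conj}\label{conj}
For every dominant weight $\la$,
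\[
\ch_{PBW}W(\la)|_{p=q}=w_0E_{w_0\la}(x,q^{-1},\infty).
\]
\end{conj}

The conjecture was posed for types $A$, $D$, $E$. Its formulation for the Weyl modules of an
arbitrary $\fg$ is in \cite[Appendix A]{FM2}. Cherednik and Feigin \cite{CF} verified the
coefficients of the extremal weights in the classical types and in $G_2$. Feigin and Makedonskyi
\cite{FM1} proved the conjecture for $\msl_n$ when $\la=m\om_r$ or $\la=m_1\om_1+m_2\om_{n-1}$.
In \cite{FM2} they proved it for the multiples of cominuscule fundamental weights. To our
knowledge no other general cases were known. We prove two theorems.

\begin{thm}\label{thmAC}
If $\fg$ is of type $A$ or $C$, then Conjecture \ref{conj} holds for all dominant weights.
\end{thm}

\begin{thm}\label{thmE}
Let $\fg$ be of type $E_6$, $E_7$ or $E_8$, with the Bourbaki numbering of simple roots. Then
Conjecture \ref{conj} fails for every dominant $\la$ with $(\la,\al_i)\ge 46$ for
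$i=1,\dots,6$.
\end{thm}

In particular, the conjecture is false in its original generality. Among the simply-laced types
only $D$ is left undecided here. We have not tried to optimize the constant $46$.

The proof of Theorem \ref{thmAC} gives a PBW basis of $W(\la)$ and a formula for
$\ch_{PBW}W(\la)$ with $p$ and $q$ independent. In type $A$ this solves a problem raised in
\cite{FM1}. The basis combines the nested monomials of Feigin, Fourier and Littelmann
\cite{FFL1}, \cite{FFL2} with an inversion statistic, in the spirit of the Chari--Loktev basis
\cite{CL}. For $\la=m\om_r$, PBW-type bases of the dual global Weyl modules were constructed by
another method in \cite{FMP}. Theorem \ref{thmE} is proved by comparing the highest powers of
$q$ at one weight, with the help of the functional realization of Feigin and Stoyanovsky
\cite{FS}. For a related anomaly of the level one vertex algebra of type $E_8$ see \cite{GG},
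\cite{SZ}. Both proofs use the realization of $E_{w_0\la}(x,q^{-1},\infty)$ as the character of a
generalized Weyl module \cite{FM2}.

Section 1 recalls the local and generalized Weyl modules and realizes them by means of one tensor
product. Section 2 is devoted to the PBW basis in type $A$. Theorems \ref{thmAC} and \ref{thmE}
are proved in Section 3.

\section{Weyl modules and PBW filtration}
\subsection{Local Weyl modules}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a simple Lie algebra with positive roots $\triangle_+$,
simple roots $\al_i$ and fundamental weights $\om_i$. We fix root vectors $X_\al$ and write
$f_\ga=X_{-\ga}$ for $\ga\in\triangle_+$. For $X\in\fg$ we put $X[k]=X\T t^k$. The irreducible
$\fg$-module of highest weight $\la$ is denoted by $V(\la)$.

The local Weyl module $W(\la)$ is the graded $\fg[t]$-module generated by a vector $v$ of weight
$\la$ and degree zero, subject to the relations
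\[
\fn_+[t]v=0,\qquad t\fh[t]v=0,\qquad
f_\ga^{\langle\la,\ga^\vee\rangle+1}v=0\quad(\ga\in\triangle_+).
\]
We need the following known facts.
\begin{itemize}
\item If $\la=\om_{k_1}+\dots+\om_{k_m}$, then $\dim W(\la)=\prod_a\dim W(\om_{k_a})$
(\cite{CL}, \cite{FoL}, \cite{N}).
\item In types $A$ and $C$ one has $W(\om_k)=V(\om_k)$ (\cite{Ch}).
\item For simply-laced $\fg$, the module $W(\la)$ is the $\fg[t]$-submodule of a level one
integrable highest weight module generated by an extremal vector of $\fh$-weight $\la$
(\cite{FoL}).
\end{itemize}

\subsection{Generalized Weyl modules}
Let $\fI=\fn_+\oplus t\fg[t]$. For an element $\si$ of the Weyl group and $\ga\in\triangle_+$
put $\ve_\si(\ga)=1$ if $\si\ga$ is positive and $\ve_\si(\ga)=0$ otherwise. The generalized Weyl
module $W_\si(\la)$ is the $\fI$-module generated by a vector $v$ of weight $\si\la$ and degree
zero, subject to the relations
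\[
t\fh[t]v=0,\qquad X_{\si\ga}[1-\ve_\si(\ga)]v=0,\qquad
X_{-\si\ga}[\ve_\si(\ga)]^{\langle\la,\ga^\vee\rangle+1}v=0\quad(\ga\in\triangle_+).
\]
In \cite{FM2} it is denoted by $W_{\si\la}$.

\begin{thm}[{\cite[Theorem A]{FM2}}]\label{FM}
One has $\dim W_\si(\la)=\dim W(\la)$ for all $\si$, and
$\ch W_\id(\la)=w_0E_{w_0\la}(x,q^{-1},\infty)$.
\end{thm}

The next lemma is a form of the Garland identities (cf.\ \cite{CP}).

\begin{lem}\label{garland}
Let $\ga\in\triangle_+$, $m=\langle\la,\ga^\vee\rangle$ and $y_k=X_{-\si\ga}[\ve_\si(\ga)+k]$.
Then in $W_\si(\la)$
\[
y_kv=0\quad(k\ge m),\qquad \sum_{\substack{k,l\ge 0\\ k+l=s}}y_ky_lv=0\quad(s\ge m-1).
\]
\end{lem}
\begin{proof}
Let $Y(r,s)=\sum_{k_1+\dots+k_r=s}y_{k_1}\cdots y_{k_r}v$. For $r\ge2$ the suitably normalized
operator $X_{\si\ga}[1-\ve_\si(\ga)]$ maps $Y(r,s)$ to $-r(s+1)Y(r-1,s+1)$. Since $Y(r,0)=0$ for
$r>m$, we get $Y(r,s)=0$ whenever $r\ge1$ and $r+s>m$.
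\end{proof}

\subsection{Tensor product realization}
Let $\la=\om_{k_1}+\dots+\om_{k_m}$ and $R=\bC[z_1,\dots,z_m]$ with $\deg z_a=1$. Consider the
graded free $R$-module
\[
\cT=R\T W(\om_{k_1})\T\dots\T W(\om_{k_m}),
\]
where $X[k]$ acts on the $a$-th factor as $X\T(t+z_a)^k$. The weight space of $W(\om_k)$ of
weight $\si\om_k$ is a line in degree zero. Let $v_\si\in\cT$ be the tensor product of vectors
spanning these lines. We put
\[
\cW=R\cdot\U(\fg[t])v_\id,\qquad \cW_\si=R\cdot\U(\fI)v_\si .
\]
By the \emph{fiber} of a graded $R$-module we mean its quotient by the ideal $(z_1,\dots,z_m)$.
The following lemma is a variant of the fusion construction \cite{FeL} and of the freeness of
the global generalized Weyl modules \cite{FMO}.

\begin{lem}\label{free}
The $R$-modules $\cW$ and $\cW_\si$ are free, of the same rank as $\cT$. Their fibers are
$W(\la)$ and $W_\si(\la)$.
\end{lem}
\begin{proof}
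For $h\in\fh$ and $k>0$ the vector $h[k]v_\si$ lies in $(z_1,\dots,z_m)v_\si$. The other defining
relations of $W_\si(\la)$ hold for $v_\si$ by weight reasons. So the fiber of $\cW_\si$ is a
quotient of $W_\si(\la)$. By Theorem \ref{FM} and the graded Nakayama lemma, $\cW_\si$ is
generated by at most $\dim W(\la)=\operatorname{rk}\cT$ elements.

Now specialize the $z_a$ to distinct nonzero numbers $c_a$. For every $N$ the algebra $t\fg[t]$
maps onto $\bigoplus_a\fg\T\bC[t]/(t-c_a)^N$, and each $W(\om_k)$ is generated by any of its
extremal vectors. Hence $\cW_\si$ maps onto the specialization of $\cT$, and
$\operatorname{rk}\cW_\si=\operatorname{rk}\cT$. It follows that $\cW_\si$ is free and that its
fiber is the whole of $W_\si(\la)$. The proof for $\cW$ is the same.
\end{proof}

\section{PBW basis in type $A$}
In this section $\fg=\msl_n$ and $\la=\om_{k_1}+\dots+\om_{k_m}$. Positive roots are identified
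with pairs $\rho=(i,j)$, $1\le i<j\le n$, and $f_\rho=f_{ij}$ is the matrix unit sending $e_i$ to
$e_j$. We order the roots by increasing $j$, and for equal $j$ by decreasing $i$.

\subsection{Columns}
A \emph{column} of height $k$ is a $k$-element subset $I\subset[1,n]$. It labels a basis vector
$e_I$ of $V(\om_k)=\Lambda^k\bC^n$. Let $i_1>\dots>i_d$ be the elements of $[1,k]\setminus I$
(the \emph{holes}) and let $j_1<\dots<j_d$ be the elements of $I\setminus[1,k]$ (the
\emph{particles}). We put
\[
\deg I=d,\qquad C(I)=\{(i_1,j_1),\dots,(i_d,j_d)\},\qquad (i_0,j_0)=(k+1,k).
\]
Given a root $\rho=(i,j)$, let $(i_r,j_r)$ be the last element of $C(I)$ strictly preceding
$\rho$, with $r=0$ if there is none. We call $i_r-1$ the \emph{state} of $I$ at $\rho$. We say
that $I$ is \emph{open} at $\rho$ if $i<i_r$ and $j>j_r$.

A \emph{tuple} is a sequence $\bI=(I_1,\dots,I_m)$ of columns of heights $k_1,\dots,k_m$. The
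vectors $e_\bI=e_{I_1}\T\dots\T e_{I_m}$ form an $R$-basis of $\cT$. For a tuple $\bI$ and a root
$\rho$ we define
\[
O_\rho=\{a:\ I_a\text{ is open at }\rho\},\qquad S_\rho=\{a:\ \rho\in C(I_a)\}\subset O_\rho .
\]
We order $O_\rho$ by increasing state, and for equal states by increasing index. This order is
denoted by $<_\rho$. The ordered set $O_\rho$ depends only on the sets $S_{\rho'}$ with $\rho'$
preceding $\rho$. Finally, we put
\begin{gather*}
x^\bI=\prod_a\prod_{i\in I_a}x_i,\qquad \deg\bI=\sum_a\deg I_a,\\
\kappa(\bI)=\#\{(\rho,a,b):\ a\in O_\rho\setminus S_\rho,\ b\in S_\rho,\ a<_\rho b\}.
\end{gather*}

\begin{lem}\label{count}
For $k\le l$ let $N(k,l)=N(l,k)=\sum_{r\ge1}\binom{n}{k-r}\binom{n}{l+r}$. Then
\[
\sum_\bI\kappa(\bI)=\sum_{a<b}N_{ab},\qquad\text{where }
N_{ab}=N(k_a,k_b)\prod_{c\ne a,b}\binom{n}{k_c}.
\]
\end{lem}
\begin{proof}
The contribution of two indices $a,b$ to $\kappa(\bI)$ depends only on $I_a$ and $I_b$. So we
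may assume that there are two columns, of heights $k\le l$.

For a column $I$ of height $k$ and $k\le j\le n$ put $s_j(I)=i_r-1$, where $r$ is the largest
index with $j_r\le j$. This identifies the columns with the sequences
$k=s_k\ge s_{k+1}\ge\dots\ge s_n\ge0$. We draw such a sequence as a path from $(k,k)$ to $(n,0)$
with unit steps right and down, the step from abscissa $j-1$ to abscissa $j$ being made at height
$s_j$. Every path has $n$ steps, $k$ of them down.

A root $(i,j)$ can contribute to $\kappa$ only if $j>l$. Fix such $j$ and fix the values
$s_{j'}$, $j'<j$, for both columns. Call the columns $I$ and $I'$ so that $I$ comes first when
they are ordered by $s_{j-1}$ and then by index. Put $s=s_{j-1}(I)$, $y=s_j(I)$, $y'=s_j(I')$.
A root $(i,j)$ contributes if and only if it belongs to $C(I')\setminus C(I)$ and $I$ is open
at it. Such a root exists (and then $i=y'+1$) exactly when
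\[
y'<s\quad\text{and}\quad(y=s\ \text{ or }\ y<y').
\]
Thus, of the two orderings $(y,y')$ of two distinct numbers from $[0,s]$, exactly one
contributes. The number of ways to complete the two paths is symmetric in $y$ and $y'$. So the
sum does not change if we count instead the ordering in which the column of height $l$ has the
smaller value of $s_j$. Let $P$ and $P'$ be the paths of the columns of heights $k$ and $l$. We
conclude that $\sum\kappa$ is the total number, over all pairs $(P,P')$, of common points at which
$P$ steps right and $P'$ steps down.

After the same number of steps $P$ and $P'$ are on the same diagonal. Let $\Delta$ be the height
of $P'$ minus the height of $P$. It starts at $l-k\ge0$, changes by $0$ or $\pm1$ at each step
and ends at $0$. We are counting the steps $0\to-1$ of $\Delta$. Suppose that there are at least
$r$ of them. For each of the first $r$ such steps take the segment that begins right after it
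and ends with the next return of $\Delta$ to $0$. Exchange the steps of $P$ and $P'$ on these
segments. We obtain two words of length $n$ with $k-r$ and $l+r$ down steps. For any two such
words $\Delta$ goes from $l-k$ to $-2r$, and the segments are recovered as the intervals between
the first visits to $1-2c$ and to $-2c$, $c=1,\dots,r$. So this is a bijection, and the number of
pairs with at least $r$ steps $0\to-1$ is $\binom n{k-r}\binom n{l+r}$. It remains to sum
over $r$.
\end{proof}

\subsection{A triangular system of vectors}
For a symmetric polynomial $\varphi=\sum c_{s_1,\dots,s_l}y_1^{s_1}\cdots y_l^{s_l}$ with
coefficients in $R$ we put
\[
f_\rho\{\varphi\}=\frac1{l!}\sum c_{s_1,\dots,s_l}f_\rho[s_1]\cdots f_\rho[s_l].
\]
Let $f_\rho^{(a)}$ denote the action of $f_\rho$ on the $a$-th factor, and let $z_S=(z_a)_{a\in S}$.
Since $f_\rho^2=0$ on $\Lambda^k\bC^n$, the operator $f_\rho\{\varphi\}$ acts on $\cT$ as
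\begin{equation}\label{action}
\sum_{S\subset[1,m],\ |S|=l}\varphi(z_S)\prod_{a\in S}f_\rho^{(a)}.
\end{equation}

Fix a tuple $\bI$. For a root $\rho$ with $S_\rho=\{b_1<_\rho\dots<_\rho b_l\}$ we consider the
factorial Schur polynomial (see \cite{M})
\[
\varphi_\rho(y_1,\dots,y_l)=
\det\Big(\prod_{c\in O_\rho,\ c<_\rho b_r}(y_{r'}-z_c)\Big)_{r,r'=1}^l
\Big/\prod_{r<r'}(y_{r'}-y_r).
\]
It is homogeneous, and its degree is the contribution of $\rho$ to $\kappa(\bI)$. For a subset
$S=\{a_1<_\rho\dots<_\rho a_l\}$ of $O_\rho$ we have
\begin{equation}\label{vanish}
\varphi_\rho(z_S)=0\ \text{ if } a_r<_\rho b_r\text{ for some }r,\qquad
\varphi_\rho(z_{S_\rho})\ne0 .
\end{equation}
Indeed, in the first case the matrix has a zero block of size $(l-r+1)\times r$. In the second
case it is triangular with nonzero diagonal. We define
\[
u_\bI=\prod_\rho f_\rho\{\varphi_\rho\}\,v_\id\in\cW,\qquad
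u_\bI^+=\prod_\rho f_\rho\{y_1\cdots y_{|S_\rho|}\,\varphi_\rho\}\,v_\id\in\cW_\id ,
\]
where the products run over the roots with $S_\rho\ne\emptyset$, in any fixed order. Both vectors
have weight $x^\bI$ and are $R$-linear combinations of PBW monomials of length $\deg\bI$. They are
homogeneous of degrees $\kappa(\bI)$ and $\kappa(\bI)+\deg\bI$.

We now order the tuples totally. Let $\pi(\bI)$ be the union of the sets $C(I_a)$, regarded as a
multiset. First we compare lexicographically the vectors
\begin{equation}\label{vector}
\Big(\deg\bI,\ -\sum_{(i,j)\in\pi(\bI)}i,\ \sum_{(i,j)\in\pi(\bI)}ij\Big),
\end{equation}
the smaller vector giving the lower tuple. (Quadratic weights of this kind were used in
\cite{FFR}.) Distinct multisets $\pi$ with the same vector are ordered arbitrarily. Finally, let
$\bI\ne\bJ$ and $\pi(\bI)=\pi(\bJ)$, and let $\rho$ be the first root with
$S_\rho(\bI)\ne S_\rho(\bJ)$. These two sets are subsets of the same size of the same ordered set
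$O_\rho$. We declare $\bJ$ to be lower than $\bI$ if $S_\rho(\bJ)$, written in increasing order,
is lexicographically greater than $S_\rho(\bI)$.

\begin{lem}\label{triang}
Each of the vectors $u_\bI$, $u_\bI^+$ is a nonzero multiple of $e_\bI$ plus a combination of
vectors $e_\bJ$ with $\bJ$ lower than $\bI$.
\end{lem}
\begin{proof}
Suppose that $e_\bJ$ occurs in $u_\bI$. An operator $f_{ij}$ raises the degree of a column by at
most one. If it does raise the degree, then it creates the hole $i$ and the particle $j$. Hence
$\deg\bJ\le\deg\bI$.

Assume that the degrees are equal. Then in every term contributing to $e_\bJ$ the roots of
$\pi(\bI)$ are distributed among the factors, and those acting on the $a$-th factor match the
holes of $J_a$ with its particles. So the second components of \eqref{vector} agree. By the
rearrangement inequality, $C(J_a)$ is the unique matching with the smallest value of $\sum ij$.
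So either the third component of \eqref{vector} is smaller for $\bJ$, or all the matchings are
equal to $C(J_a)$.

In the latter case $\pi(\bJ)=\pi(\bI)$, and by \eqref{action} the coefficient of $e_\bJ$ is
$\pm\prod_\rho\varphi_\rho(z_{S_\rho(\bJ)})$. By \eqref{vanish} this is nonzero for $\bJ=\bI$. If
$\bJ\ne\bI$, then \eqref{vanish}, applied to the first root where the two tuples differ, shows
that $\bJ$ is lower than $\bI$. The same argument applies to $u_\bI^+$.
\end{proof}

\subsection{The basis}
\begin{thm}\label{basis}
The vectors $u_\bI$ form an $R$-basis of $\cW$, and the vectors $u^+_\bI$ form an $R$-basis of
$\cW_\id$.
\end{thm}
\begin{proof}
For $k\le l$ one has $\Lambda^k\bC^n\T\Lambda^l\bC^n=\bigoplus_{r\ge0}U_r$, where
$U_r=V(\om_{k-r}+\om_{l+r})$ and $\om_0=\om_n=0$. Since
$\bigoplus_{r'\ge r}U_{r'}\simeq\Lambda^{k-r}\bC^n\T\Lambda^{l+r}\bC^n$, we have
$\sum_r r\dim U_r=N(k,l)$. The highest weights of $U_r$ and $U_{r'}$ differ by a vector of
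squared length $2|r-r'|$. So $U_{r'}$ does not occur in $\fg\T U_r$ when $|r-r'|>1$, and
\[
(X\T1)U_r\subset U_{r-1}+U_r+U_{r+1}\qquad(X\in\fg).
\]

Fix $a<b$ and apply this to the factors $a$ and $b$ of $\cT$. Let $\mathcal L_{ab}\subset\cT$ be
the $R$-span of the subspaces $(z_a-z_b)^rU_r\T\bigotimes_{c\ne a,b}V(\om_{k_c})$. The identity
\[
z_a^sX^{(a)}+z_b^sX^{(b)}=z_b^s\big(X^{(a)}+X^{(b)}\big)+(z_a^s-z_b^s)X^{(a)}
\]
shows that $\mathcal L_{ab}$ is stable under $\fg[t]$. It contains $v_\id$, and therefore it
contains $\cW$. Hence the determinant of any $\operatorname{rk}\cT$ vectors of $\cW$, computed in
the basis $e_\bI$, is divisible by
\[
D=\prod_{a<b}(z_a-z_b)^{N_{ab}}.
\]
By Lemma \ref{triang} the determinant of the vectors $u_\bI$ is nonzero. It is homogeneous of
degree $\sum_\bI\kappa(\bI)$, which equals $\deg D$ by Lemma \ref{count}. So it is a constant
multiple of $D$. By Cramer's rule, every vector of $\cW$ is a combination of the $u_\bI$ with
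coefficients in $R$.

For a fixed $a$, the $R$-span of the vectors $z_a^{\deg I_a}e_\bI$ is stable under $\fI$. Indeed,
$\fn_+$ does not raise $\deg I_a$, and an element of $\fg$ raises it by at most one. This span
contains $v_\id$, so it contains $\cW_\id$. Since also $\cW_\id\subset\cW$, the determinant of any
$\operatorname{rk}\cT$ vectors of $\cW_\id$ is divisible by $D\prod_\bI\prod_az_a^{\deg I_a}$.
This polynomial has the same degree as the nonzero determinant of the vectors $u_\bI^+$, and we
conclude as before.
\end{proof}

\begin{cor}\label{PBW}
The images of the vectors $u_\bI$ with $\deg\bI\le s$ form a basis of $F_s\subset W(\la)$. In
particular,
\[
\ch_{PBW}W(\la)=\sum_\bI x^\bI q^{\kappa(\bI)}p^{\deg\bI}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{free} and Theorem \ref{basis}, the images of all the $u_\bI$ form a basis of
$W(\la)$. Those with $\deg\bI\le s$ lie in $F_s$. Conversely, a vector of
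$\U(\fn_-[t])_{\le s}v_\id$ involves only vectors $e_\bJ$ with $\deg\bJ\le s$. By Lemma
\ref{triang}, its expansion in the basis $u_\bI$ involves only tuples with $\deg\bI\le s$.
\end{proof}

\begin{example}
Let $n=3$ and $\la=\om_1+\om_2$. The tuples of weight zero are $(\{3\},\{1,2\})$,
$(\{1\},\{2,3\})$ and $(\{2\},\{1,3\})$. The corresponding basis vectors of $W(\la)$ are
$f_{13}v$, $f_{13}[1]v$ and $f_{12}f_{23}v$. They contribute $p+qp+p^2$ to the PBW character.
\end{example}

\section{The Cherednik--Orr conjecture}
\subsection{Type $A$}
\begin{thm}
For $\fg=\msl_n$ and every dominant $\la$,
\[
\ch_{PBW}W(\la)|_{p=q}=\sum_\bI x^\bI q^{\kappa(\bI)+\deg\bI}=w_0E_{w_0\la}(x,q^{-1},\infty).
\]
\end{thm}
\begin{proof}
The first equality follows from Corollary \ref{PBW}. By Theorem \ref{basis} the middle sum is the
character of the fiber of $\cW_\id$. Now use Lemma \ref{free} and Theorem \ref{FM}.
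\end{proof}

\subsection{Type $C$}
Let $n$ be even and put $\bar i=n+1-i$. We embed $\fg'=\mathfrak{sp}_n$ into $\msl_n$ so that its
negative root vectors are
\[
f'_{ij}=f_{ij}\pm f_{\bar j\,\bar i}\quad(i<j,\ i+j\le n),\qquad
f'_{i\,\bar i}=f_{i\,\bar i}.
\]
Objects attached to $\fg'$ are marked by a prime. Let $\la=\om_{k_1}+\dots+\om_{k_m}$ with all
$k_a\le n/2$. The module $W'(\om_k)=V'(\om_k)$ has dimension $\binom nk-\binom n{k-2}$ and is
generated by the highest weight vector of $\Lambda^k\bC^n$. Hence $\cT'\subset\cT$,
$\cW'\subset\cW$ and $\cW'_\id\subset\cW_\id$.

We call a column $I$ \emph{symplectic} if $i\le\bar j$ for all $(i,j)\in C(I)$; cf.\
\cite{FFL2}. A tuple is symplectic if all its columns are.

\begin{lem}\label{spcount}
There are $\binom nk-\binom n{k-2}$ symplectic columns of height $k\le n/2$.
\end{lem}
\begin{proof}
A column of degree $d$ is a pair of $d$-element sets $H\subset[1,k]$ and $P\subset[1,n-k]$, where
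$H$ is the set of holes and $P$ consists of the numbers $\bar j$ for the particles $j$. It is not
symplectic if and only if $|P\cap[1,c]|>|H\cap[1,c]|$ for some $c$. The least such $c$ is smaller
than $k$. Exchanging $H\cap[1,c]$ and $P\cap[1,c]$ for this $c$ gives a bijection with all pairs
of subsets of $[1,k]$ and $[1,n-k]$ of sizes $d+1$ and $d-1$. Finally,
$\sum_d\binom k{d+1}\binom{n-k}{d-1}=\binom n{k-2}$.
\end{proof}

\begin{thm}
For $\fg'=\mathfrak{sp}_n$ one has
\[
\ch_{PBW}W'(\la)=\sum_{\bI\ \mathrm{symplectic}}x^\bI q^{\kappa(\bI)}p^{\deg\bI},
\]
where $x_{\bar i}=x_i^{-1}$. Conjecture \ref{conj} holds for $\fg'$ and all $\la$.
\end{thm}
\begin{proof}
For a symplectic tuple $\bI$ define $u'_\bI\in\cW'$ by replacing every $f_\rho[s]$ in $u_\bI$ by
$f'_\rho[s]$. The difference $u'_\bI-u_\bI$ is a combination of monomials of length $\deg\bI$ in
which at least one factor $f_{ij}[s]$ has been replaced by $f_{\bar j\,\bar i}[s]$ with
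$\bar j>i$. If $e_\bJ$ occurs in such a monomial, then either $\deg\bJ<\deg\bI$, or the degrees
are equal and $\bJ$ has the greater sum of holes. In both cases $\bJ$ is lower than $\bI$. By
Lemma \ref{triang} and Theorem \ref{basis}, $u'_\bI-u_\bI$ is an $R$-linear combination of
vectors $u_\bJ$ with $\bJ$ lower than $\bI$.

Thus replacing $u_\bI$ by $u'_\bI$ for all symplectic $\bI$ gives another basis of $\cW$, which
is still triangular. So the $u'_\bI$ span a direct summand of $\cW$. This summand is contained in
$\cW'$ and has the same rank, by Lemmas \ref{spcount} and \ref{free}. Hence it equals $\cW'$, and
the proof of Corollary \ref{PBW} gives the character formula.

In the same way, the vectors obtained from the $u_\bI^+$ with symplectic $\bI$ form a basis of
$\cW'_\id$. Their degrees are $\kappa(\bI)+\deg\bI$. The conjecture now follows from Lemma
\ref{free} and Theorem \ref{FM}.
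\end{proof}

This completes the proof of Theorem \ref{thmAC}.

\subsection{Type $E$}
Let $\fg$ and $\la$ be as in Theorem \ref{thmE}, with $(\al,\al)=2$ for all roots. The nodes
$1,\dots,6$ form a diagram of type $E_6$: the chain is $1,3,4,5,6$, and the node $2$ is joined to
$4$. We write $(b_1,\dots,b_6)$ for $\sum b_i\al_i$. Let
\[
\eta=(1,1,2,3,2,1),\qquad \si=s_\eta,\qquad \ve=\ve_\si .
\]
Then $(\eta,\al_2)=-1$, $(\eta,\al_4)=1$, and $\eta$ is orthogonal to $\al_1,\al_3,\al_5,\al_6$.
We use the following six roots.
\[
\begin{array}{c|c|c|c}
r&\ga_r&\si\ga_r&\ve(\ga_r)\\ \hline
1&(0,1,0,0,0,0)&\eta+\al_2&1\\
2&(0,0,1,0,0,0)&\al_3&1\\
3&(1,0,1,0,0,0)&\al_1+\al_3&1\\
4&(1,1,2,2,2,1)&-\al_4&0\\
5&(1,1,2,2,1,1)&-\al_4-\al_5&0\\
6&(1,1,2,2,1,0)&-\al_4-\al_5-\al_6&0
\end{array}
\]
Put
\[
\be=\ga_1+\dots+\ga_6=(4,4,8,6,4,2),\qquad \mu=\si(\la-\be).
\]
One has $(\be,\be)=32$. We compare the coefficients of $x^\mu$ on the two sides of the conjecture.
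The discrepancy comes from the fact that all coordinates of $\be$ are even, whereas
$\sum_r\ve(\ga_r)=3$ is odd.

\begin{prop}\label{lower}
The coefficient of $x^\mu$ in $\ch_{PBW}W(\la)|_{p=q}$ has degree at least $(\la,\be+\eta)-13$
in $q$.
\end{prop}
\begin{proof}
Realize $W(\la)$ in a level one module. Let $v_\nu$ be an extremal vector of $\fh$-weight $\nu$,
and suppose that $k=(\nu,\al_i)-1\ge0$. The coroot of the $\msl_2$-subalgebra generated by
$X_{\al_i}[-k]$ and $f_{\al_i}[k]$ acts on $v_\nu$ by $1$. So $f_{\al_i}[k]v_\nu$ is a nonzero
extremal vector of weight $\nu-\al_i$. Note that
$k=\frac12(\nu,\nu)-\frac12(\nu-\al_i,\nu-\al_i)$. Starting from $v$, we subtract in this way the
simple roots of $\be$ one at a time. This is possible because $(\nu,\al_i)\ge46-16$ at each step.
We obtain a nonzero vector in $W(\la)$ of weight $\la-\be$ and degree $(\la,\be)-16$. By the Weyl
group symmetry, there is a nonzero vector of this degree and of weight $\mu$. It remains to show
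that $\mu$ is not a weight of $F_s$ for $s<(\la,\eta)+3$.

Consider the linear function $\xi(b_1,\dots,b_6)=b_3-b_2/2$. The positive roots of $E_6$ with
$b_3=2$ are $\eta+\al_2$, $\eta$, $\ga_4$, $\ga_5$, $\ga_6$, and all the others have $b_3\le 1$.
Hence $\xi=3/2$ on the four roots $\eta,\ga_4,\ga_5,\ga_6$, and $\xi\le1$ on the remaining
positive roots of $E_6$. The table gives $\xi(\si\ga_r)=\ve(\ga_r)$. Since
$\la-\mu=(\la,\eta)\eta+\si\be$, we have
\[
\xi(\la-\mu)=\tfrac32(\la,\eta)+3 .
\]

The space $F_s$ is spanned by ordered PBW monomials of length at most $s$. We choose the order so
that the factors corresponding to $\eta,\ga_4,\ga_5,\ga_6$ act first. Take a nonzero monomial of
weight $\mu$ with $r$ such factors. Only roots of $E_6$ occur in it, so
$\xi(\la-\mu)\le s+r/2$.

The roots $\ga_6,\al_6,\al_5,\al_4$ are the simple roots of a subalgebra $\msl_5$ with highest
root $\eta$. Our four roots are its positive roots that contain the first simple root $\ga_6$. The
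vector $v$ generates a finite-dimensional highest weight $\msl_5[t]$-module, whose weights lie in
the convex hull of the $S_5$-orbit of $\la$. For such a weight $\nu$ the coefficient of $\ga_6$ in
$\la-\nu$ is at most $(\la,\eta)$. Hence $r\le(\la,\eta)$, and so $s\ge(\la,\eta)+3$.
\end{proof}

\begin{prop}\label{upper}
The weight space of $W_\si(\la)$ of weight $\mu$ is concentrated in degrees at most
$(\la,\be)-14$.
\end{prop}
\begin{proof}
\emph{Step 1: a functional.}
In this proof $\ga$ runs over the positive roots of $E_6$. Let $\fa$ be the Lie algebra with the
basis
\[
y_\ga(k)=X_{-\si\ga}\T t^{k+(\la,\ga)},\qquad k\in\mathbb Z .
\]
It is generated by the elements $y_{\al_i}(k)$. We say that $y_\ga(k)$ has \emph{content} $\ga$
and \emph{shifted degree} $k$. Let $\fp$ be spanned by the $y_\ga(k)$ with $k\ge\ve(\ga)$. Let
$\fq=\fa\cap\fI$; it is spanned by the $y_\ga(k)$ with $k\ge\ve(\ga)-(\la,\ga)$. Both are
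subalgebras, because $\ve(\ga+\ga')\le\ve(\ga)+\ve(\ga')$. By the PBW theorem, the weight space in
question is the component of content $\be$ of $\U(\fq)v$. By Lemma \ref{garland}, $\fp v=0$.

Let $\cV=\U(\fa)/\U(\fa)\fp$, with the cyclic vector $\one$. It has a basis of ordered monomials
in the $y_\ga(k)$ with $k\le\ve(\ga)-1$. If $\ve(\ga)=0$, then every decomposition of $\ga$ into
positive roots has a summand with $\ve=0$. Therefore:
\begin{equation}\label{bound}
\begin{gathered}
\text{all shifted degrees in $\cV$ are at most $0$,}\\
\text{and in the content of a root $\ga$ they are at most $\ve(\ga)-1$.}
\end{gathered}
\end{equation}
Let $K$ be the kernel of the natural map $\U(\fq)\one\to W_\si(\la)$. Suppose that the proposition
is false. Then $\U(\fq)\one/K$ has a nonzero component of content $\be$ and shifted degree $-e$,
where $0\le e\le13$.

Let $\fc$ be the span of the $y_\ga(k)$ that are not in $\fq$. Their shifted degrees are at most
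$-46$, so by \eqref{bound} the same is true for $\fc\cV$. Since $\U(\fa)=\U(\fq)+\fc\U(\fa)$, we
have $\U(\fa)K\subset K+\fc\cV$. Hence there is a nonzero functional $\Phi$ on $\cV$ that vanishes
on $\U(\fa)K$ and is supported in content $\be$ and shifted degree $-e$.

\emph{Step 2: a polynomial.}
We apply the construction of \cite{FS} to $\Phi$. Put $Y_i(\zeta)=\sum_ky_{\al_i}(k)\zeta^{-k}$.
Take variables $\zeta_a$, $a\in\Omega$, with colors $c(a)\in[1,6]$, such that
$\sum_{a}\al_{c(a)}=\be$. Thus $|\Omega|=28$. For $S\subset\Omega$ we call
$\sum_{a\in S}\al_{c(a)}$ the content of $S$, and we denote by $A(S)$ the number of unordered
pairs in $S$ whose colors are adjacent nodes. For a nonzero Laurent polynomial, $\ord_S$ denotes
the least total degree of its monomials in the variables from $S$. It is additive on products.

Let $\Pi=\prod(\zeta_a-\zeta_b)$, the product over the pairs with adjacent colors $c(a)<c(b)$. For
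an ordering $a_1,\dots,a_{28}$ of $\Omega$ put
\[
G=\Phi\big(Y_{c(a_1)}(\zeta_{a_1})\cdots Y_{c(a_{28})}(\zeta_{a_{28}})\one\big),\qquad Q=\Pi G .
\]
The commutator $[Y_i(\zeta),Y_j(\zeta')]$ vanishes if $i$ and $j$ are not adjacent, and is killed
by $\zeta-\zeta'$ if they are. So $Q$ does not depend on the ordering and is symmetric in the
variables of each color. It is homogeneous of degree $e+A(\Omega)$. Placing the variables from $S$
last and using \eqref{bound}, we see that the degree of every monomial of $Q$ in these variables
is
\begin{equation}\label{ord}
\ge A(S)\ \text{ for all }S,\qquad
\ge A(S)+1-\ve(\ga)\ \text{ if the content of $S$ is a root $\ga$}.
\end{equation}
In particular, $Q$ is a polynomial. Since $\Phi\ne0$, there is an ordering with $G\ne0$. This
series lies in the field $\bC((\zeta_{a_1}))\cdots((\zeta_{a_{28}}))$, so $Q\ne0$.

\emph{Step 3: divisibility.}
Let $a\ne b$ have the same color $i$. We claim that $Q$ vanishes for $\zeta_a=\zeta_b$. Write
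$Y_i(\zeta)^2\one=\sum_{d\ge0}r_d\zeta^d$ and put $\la_i=(\la,\al_i)$. In the notation of Lemma
\ref{garland} for $\ga=\al_i$, the vector $r_d$ is the sum of $y_ky_l\one$ over the integers
$k,l\le\la_i-1$ with $k+l=2\la_i-2\ve(\al_i)-d$. If $d\le45$, then $k+l\ge\la_i-1$. So $k,l\ge0$,
and $r_d\in K$ by that lemma. Placing $a$ and $b$ last, we see that
$Q|_{\zeta_a=\zeta_b=\zeta}$ is divisible by $\zeta^{46}$.

On the other hand, let $S=\Omega\setminus\{a,b\}$. At most $16$ variables have a color adjacent to
$i$, so $A(\Omega)-A(S)\le32$. By \eqref{ord}, the degree of $Q$ in the pair $\zeta_a,\zeta_b$ is
at most $e+32\le45$. This proves the claim. Since $Q$ is symmetric in $\zeta_a,\zeta_b$, it is
divisible by $(\zeta_a-\zeta_b)^2$.

\emph{Step 4: parity.}
By Step 3,
\[
P=Q\Big/\Big(\prod_a\zeta_a\prod_{\{a,b\}:\ c(a)=c(b)}(\zeta_a-\zeta_b)^2\Big)
\]
is a nonzero Laurent polynomial. If $S$ has content $\nu=\sum\nu_i\al_i$, then $\ord_S$ of the
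denominator is $\sum\nu_i^2=A(S)+\frac12(\nu,\nu)$. Hence $P$ is homogeneous of degree
$e-16\le-3$. By \eqref{ord}, we have $\ord_SP\ge-\ve(\ga)$ whenever the content of $S$ is a
root $\ga$.

Take a monomial $\prod\zeta_a^{n_a}$ of $P$. For any partition of $\Omega$ into blocks
$S_1,\dots,S_6$ of contents $\ga_1,\dots,\ga_6$ we get
\[
-3\ \ge\ \sum_{a\in\Omega}n_a=\sum_{r=1}^6\sum_{a\in S_r}n_a\ \ge\ -\sum_{r=1}^6\ve(\ga_r)=-3 .
\]
So $\sum_an_a=-3$, and $\sum_{a\in S_r}n_a=-\ve(\ga_r)$ for every such partition and every $r$.
Each of $\al_1,\dots,\al_6$ occurs in at least two of the roots $\ga_r$. Thus any two variables
$\zeta_a,\zeta_b$ of the same color can be put into different blocks. Exchanging them gives
another partition of the same kind, whence $n_a=n_b$. But each color occurs an even number of
times, so $\sum_an_a$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
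The weight space of $\cT$ of weight $\si\la$ is $Rv_\si$. So
$f_\eta[1]^{(\la,\eta)}v_\id=gv_\si$, where $g\in R$ is homogeneous of degree $(\la,\eta)$. To see
that $g\ne0$, set all $z_a=1$ and pass to the quotients $V(\om_{k_a})$ of the factors; the vector
becomes $f_\eta^{(\la,\eta)}v_\id\ne0$. Hence $g\cW_\si\subset\cW_\id$.

By Lemma \ref{free}, the components of weight $\mu$ of $g\cW_\si$ and $\cW_\id$ are graded free
$R$-modules of the same rank. Choose homogeneous bases in both. By Proposition \ref{upper}, the
basis vectors of the first module have degrees at most $(\la,\be+\eta)-14$. Since the ranks are
equal, every basis vector of the second module occurs in the expansion of some basis vector of the
first. So its degree is also at most $(\la,\be+\eta)-14$.

By Lemma \ref{free} and Theorem \ref{FM}, the coefficient of $x^\mu$ in
$w_0E_{w_0\la}(x,q^{-1},\infty)$ therefore has degree at most $(\la,\be+\eta)-14$ in $q$. By
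Proposition \ref{lower}, it differs from the coefficient of $x^\mu$ in $\ch_{PBW}W(\la)|_{p=q}$.
\end{proof}

\end{document}
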